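# A short proof of the Hardy–Sobolev–Maz'ya inequalities for all $1<p<N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee, Kijaczko and Sahu recently proved the Hardy–Sobolev–Maz'ya inequalities for $1<p<2$, both for singularities on a subspace and for arbitrary domains. We derive both theorems from one elementary lemma, integration by parts, and the classical $L^1$ Sobolev inequality. The lemma uses only the strict convexity and homogeneity of $s^p$, so the same proof covers all $1<p<N$.

## 1. Introduction

Throughout, $N\ge2$, $1<p<N$, and
$$p'=\frac p{p-1},\qquad N'=\frac N{N-1},\qquad p^*=\frac{Np}{N-p},\qquad \sigma=\frac{N-p}{p}.$$

**Theorem 1.** *Let $1\le k<N$ be an integer with $k\ne p$, and let $p<q\le p^*$. Let $r$ be the distance to $K=\{0\}\times\mathbb R^{N-k}$. There is $c=c(N,k,p,q)>0$ such that*
$$\int_{\mathbb R^N}|\nabla u|^p\,dx-\Big|\frac{p-k}{p}\Big|^p\int_{\mathbb R^N}\frac{|u|^p}{r^p}\,dx\ \ge\ c\Big(\int_{\mathbb R^N}r^{q\sigma-N}|u|^q\,dx\Big)^{p/q}\tag{1}$$
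*for all $u\in C_c^1(\mathbb R^N\setminus K)$. If $p<k$, this holds for all $u\in C_c^1(\mathbb R^N)$.*

The condition $k\neq p$ is automatic for $1<p<2$. The case $k=1$ contains the half-space inequality.

For the second theorem, let $de$ be the normalized surface measure on $\mathbb S^{N-1}$, and put $\kappa_j=\int|e_1|^j\,de$. Thus
$$\int|e\cdot\xi|^j\,de=\kappa_j|\xi|^j\quad(\xi\in\mathbb R^N),\qquad \kappa_p=\frac{\Gamma(\frac{p+1}2)\Gamma(\frac N2)}{\sqrt\pi\,\Gamma(\frac{N+p}2)}.$$
For an open set $\Omega\subsetneq\mathbb R^N$, the mean distance $D_{\Omega,p}$ of Davies [4] and Tidblom [10] is defined by
$$D_{\Omega,p}(x)^{-p}=\frac1{\kappa_p}\int d_e(x)^{-p}\,de,\qquad d_e(x)=\inf\{|\tau|:x+\tau e\notin\Omega\}.$$

**Theorem 2.** *There is $c=c(N,p)>0$ such that, for every open $\Omega\subsetneq\mathbb R^N$ and every $u\in C_c^1(\Omega)$,*
$$\int_\Omega|\nabla u|^p\,dx-\Big(\frac{p-1}p\Big)^p\int_\Omega\frac{|u|^p}{D_{\Omega,p}^{\,p}}\,dx\ \ge\ c\Big(\int_\Omega|u|^{p^*}dx\Big)^{p/p^*}.\tag{2}$$
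*If $\Omega$ is convex, $D_{\Omega,p}$ may be replaced by $\rho=\operatorname{dist}(\cdot,\Omega^c)$.*

### Previous results

Theorem 1 is due to Maz'ya [9, §2.1.6] for $p=2$, and to Barbatis, Filippas and Tertikas [3, Theorem C] for $2\le p<N$. Filippas, Maz'ya and Tertikas [6] treated, among other cases, bounded convex $C^2$ domains with $p\ge2$ and a constant depending on the domain. Frank and Loss [7] proved Theorem 2 for $p\ge2$ and left the range $1<p<2$ open.

Both theorems were proved for $1<p<2$ by Banerjee, Kijaczko and Sahu [2, Theorems 1.1 and 1.3]. To my knowledge these are the only previous proofs in that range.

Their proof of Theorem 1 uses a second-order convexity inequality and a ground-state transformation to bound the Hardy deficit below by a "mixed energy". Their key estimate has two terms, with different powers of this energy. Closing it requires an auxiliary Lebesgue norm, two applications of a weighted Sobolev inequality, and a final case distinction. Their proof of Theorem 2 is separate. It needs a long one-dimensional supremum estimate [2, Proposition 5.2], followed by the Loomis–Whitney argument of [7].

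### What is new

Theorems 1 and 2 are known; the contribution here is their proof. The lemma in Section 2 says that, under a simple condition, Hölder's inequality survives the subtraction of the sharp Hardy term, up to a constant. Given this, the textbook derivation of the $L^p$ Sobolev inequality from the $L^1$ inequality proves both theorems.

We need no quantitative convexity inequality, mixed energy, coupled estimates for two norms, or one-dimensional supremum estimate. The cases $p<2$ and $p\ge2$ are not distinguished. Section 5, which is not needed for the two theorems, gives a weighted inequality on convex domains as a by-product.

Apart from Hölder's inequality, the only inequality we quote is that of Gagliardo and Nirenberg [5, §5.6.1]:
$$\|g\|_{L^{N'}(\mathbb R^N)}\le\int_{\mathbb R^N}|\nabla g|\,dx\qquad\text{for compactly supported Lipschitz } g.\tag{3}$$

Several devices below are standard. The remainder $R$ is a scalar form of the one in Picone's identity [1]. Applying (3) to a power of $u$ and interpolating is done in [6] and [2]. Averaging over directions is due to Davies [4]. Modifying the one-dimensional Hardy vector field so that it vanishes at the midpoint of an interval is a device from [8] and [10].

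## 2. The lemma

In the applications, $s$ is the size of the gradient, $t^p$ is the Hardy term, and $b$ is a directional derivative multiplied by a factor of modulus at most one.

**Lemma.** *Let $\delta>0$. On any measure space, let $s,t,b\in L^p$ and $h\in L^{p'}$ be real functions with $t\ge0$, $h\ge0$ and $|b|\le s$. Suppose that*
$$\text{(A)}\quad\int t^{p-1}(b-t)=0,\qquad\qquad\text{(B)}\quad\Big|\int h\,(b-t)\Big|\ge\delta\int h\,t .$$
*Then $\int(s^p-t^p)\ge0$, and with $C$ depending only on $p$ and $\delta$,*
$$\int h\,(s+t)\le C\Big(\int(s^p-t^p)\Big)^{1/p}\|h\|_{p'} .$$

*Proof.* On the cone $\mathcal C=\{(s,t,b)\in\mathbb R^3:t\ge0,\ |b|\le s\}$ consider the continuous functions
$$R=s^p-t^p-p\,t^{p-1}(b-t),\qquad G=s+t+3\Big(\frac{|b-t|}{\delta}-t\Big).$$
Write
$$R=\big[s^p-t^p-p\,t^{p-1}(s-t)\big]+p\,t^{p-1}(s-b).$$
Strict convexity of $s^p$ shows that $R\ge0$ on $\mathcal C$, with equality only when $s=t=b$. At such points $G=-t$.

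Hence $R>0$ on the compact set $\mathcal C\cap\{s+t=1,\ G\ge0\}$, and $G/R^{1/p}$ is bounded there by some $C=C(p,\delta)>0$. Both $G$ and $R^{1/p}$ are homogeneous of degree one, so
$$G\le C R^{1/p}\quad\text{on all of }\mathcal C .$$

Now insert the given functions. By (A), $\int(s^p-t^p)=\int R\ge0$. By (B) and Hölder's inequality,
$$\int h\,(s+t)\le\int h\,G\le C\int h\,R^{1/p}\le C\Big(\int R\Big)^{1/p}\|h\|_{p'} .\qquad\square$$

For $p<2$ the pointwise bound $|b-t|\le CR^{1/p}$ is false, which is what obstructs the older proofs. However, it fails only near the ray $s=t=b$. Condition (B) lets us replace $s+t$ by a function $G$ that is negative near this ray, so the rate at which $R$ vanishes is irrelevant.

## 3. Proof of Theorem 1

Since $|\nabla|u||\le|\nabla u|$ almost everywhere, it suffices in all our theorems to consider compactly supported Lipschitz functions $u\ge0$ with $u\not\equiv0$.

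We may also assume that $u$ vanishes near $K$. Indeed, if $p<k$, put $u_n=u\min\{1,(nr-1)_+\}$. Then $\nabla u_n-\nabla u$ is $O(n)$ and vanishes outside a set of measure $O(n^{-k})$, so it tends to $0$ in $L^p$. The other two integrals in (1) converge by monotone convergence, and the Hardy term of $u$ is finite because $p<k$.

Let $E$ be the left side of (1). Put
$$w=r^\sigma u,\qquad d\mu=r^{-N}dx,\qquad m=1+\frac q{p'} .$$
We must show that $\|w\|_{L^q(\mu)}\le CE^{1/p}$. In this section $C$ denotes constants depending only on $N,k,p,q$. Since $m-p=(q-p)/p'$, $\;q-m=(q-p)/p$ and $m-q/N'=1-q/p^*$, we have
$$p<m<q\le mN',\qquad\text{with } q=mN' \text{ if } q=p^*.\tag{4}$$

**Step 1: integration by parts.** Write $\partial_r u=\nabla r\cdot\nabla u$, and set
$$a=\frac{p-k}p=\frac{N-k}p-\sigma,\qquad h_j=r^{j\sigma+1-N}u^{j-1}\quad(j>1).$$
Off $K$ we have $\operatorname{div}(r^{j\sigma+1-N}\nabla r)=(j\sigma+k-N)\,r^{j\sigma-N}$. Integrating this against $u^j/j$ gives
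$$\int h_j\Big(\partial_ru-a\,\frac ur\Big)dx=(N-k)\Big(\frac1j-\frac1p\Big)\int h_j\,\frac ur\,dx.\tag{5}$$

Apply the lemma, with Lebesgue measure, to
$$s=|\nabla u|,\qquad t=|a|\,\frac ur,\qquad b=\operatorname{sgn}(a)\,\partial_ru,\qquad h=h_m .$$
Since $h_p=(u/r)^{p-1}$, identity (5) with $j=p$ is (A). With $j=m$ it gives (B), where
$$\delta=\frac{N-k}{|a|}\Big(\frac1p-\frac1m\Big)>0 .$$
Moreover $\int(s^p-t^p)\,dx=E$, and $h=r^{-N/p'}w^{m-1}$, so that $h^{p'}dx=w^q\,d\mu$. The lemma therefore yields $E\ge 0$ and
$$I:=\int h\Big(|\nabla u|+\frac ur\Big)dx\le C\,E^{1/p}\,\|w\|_{L^q(\mu)}^{m-1}.\tag{6}$$

**Step 2: the $L^1$ Sobolev inequality.** Let $g=r^{1-N}w^m=r^{m\sigma+1-N}u^m$. Then $g=hu$ and $|\nabla g|\le Ch\,(|\nabla u|+u/r)$. Using (3), we get
$$\|w\|_{L^m(\mu)}^m=\int\frac gr\,dx\le I,\qquad \|w\|_{L^{mN'}(\mu)}^m=\|g\|_{L^{N'}(dx)}\le CI .$$
By (4) and Hölder's inequality, $\|w\|_{L^q(\mu)}$ is at most the larger of $\|w\|_{L^m(\mu)}$ and $\|w\|_{L^{mN'}(\mu)}$. Hence (6) gives
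$$\|w\|_{L^q(\mu)}^m\le CI\le C\,E^{1/p}\,\|w\|_{L^q(\mu)}^{m-1}.$$
Dividing by $\|w\|_{L^q(\mu)}^{m-1}\in(0,\infty)$ proves (1). $\square$

## 4. Proof of Theorem 2

Let $E$ now be the left side of (2), and take $q=p^*$ and $m=1+q/p'$. We apply the lemma on $\Omega\times\mathbb S^{N-1}$ with the measure $dx\,de$.

The *chord* through $(x,e)$ is the component of $\Omega\cap(x+\mathbb Re)$ containing $x$. Let $2L\in(0,\infty]$ be its length. Then $d=d_e(x)$ is the distance from $x$ to its nearer end. Write $\partial$ for differentiation in the direction $e$, and set
$$\lambda=(d/L)^{p-1}\in[0,1],\qquad\theta=(1-\lambda)\,\partial d .$$
Here $\lambda=0$ on unbounded chords, and $\theta=1/d=0$ on chords that are entire lines. These functions are measurable, since the distances from $x$ to the two ends of the chord are lower semicontinuous in $(x,e)$.

The factor $\partial d=\pm1$ jumps only at the midpoint of a bounded chord, where $1-\lambda=0$. Thus $\theta$ is locally Lipschitz along each chord, $|\theta|\le1$, and
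$$-\partial(d^{1-p}\theta)=\frac{p-1}{d^p},\qquad-\partial\theta=\frac{(p-1)\lambda}{d}\le\frac{p-1}d .\tag{7}$$

Take
$$s=|\partial u|,\qquad t=\frac{p-1}p\,\frac ud,\qquad b=\theta\,\partial u,\qquad h=u^{m-1}.$$
These functions are bounded and vanish for $x\notin\operatorname{supp}u$. On each chord $u$ has compact support, so (7) and integration by parts along the chord give
$$\int\Big(\frac ud\Big)^{p-1}b=\frac1p\int d^{1-p}\theta\,\partial(u^p)=\frac{p-1}p\int\frac{u^p}{d^p}=\int\Big(\frac ud\Big)^{p-1}t$$
and
$$\int h\,b=\frac1m\int\theta\,\partial(u^m)\le\frac{p-1}m\int\frac{u^m}d=\frac pm\int h\,t.\tag{8}$$
By Fubini's theorem the same relations hold on $\Omega\times\mathbb S^{N-1}$. The first is (A). The second gives (B) with $\delta=1-p/m>0$.

Since $\partial u=e\cdot\nabla u$, we have
$$\iint(s^p-t^p)\,dx\,de=\kappa_pE,\qquad\iint h\,s\,dx\,de=\kappa_1\int_\Omega u^{m-1}|\nabla u|\,dx .$$
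By (4), $q=mN'$. Inequality (3) for $g=u^m$, followed by the lemma, now gives
$$\|u\|_q^m\le m\int_\Omega u^{m-1}|\nabla u|\,dx\le C(N,p)\,E^{1/p}\,\|u\|_q^{m-1}.$$
This proves (2).

If $\Omega$ is convex and $x\in\Omega$, there is a supporting hyperplane at distance $\rho(x)$ from $x$. If $\nu$ is its unit normal, then
$$\frac1{d_e(x)}\ge\frac{|e\cdot\nu|}{\rho(x)}.\tag{9}$$
Hence $D_{\Omega,p}\le\rho$, which gives the last assertion. $\square$

## 5. A by-product: all exponents on convex domains

For $p\ge2$ and bounded convex $C^2$ domains, the next inequality is contained in [6, Theorem 1.1], with a constant depending on $\Omega$. I am not aware of an earlier version for $q<p^*$ with a constant independent of $\Omega$.

**Theorem 3.** *Let $p<q\le p^*$. There is $c=c(N,p,q)>0$ such that, for every convex open $\Omega\subsetneq\mathbb R^N$ and every $u\in C_c^1(\Omega)$,*
$$\int_\Omega|\nabla u|^p\,dx-\Big(\frac{p-1}p\Big)^p\int_\Omega\frac{|u|^p}{\rho^p}\,dx\ \ge\ c\Big(\int_\Omega\rho^{q\sigma-N}|u|^q\,dx\Big)^{p/q}.$$

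*Proof.* Keep $E,s,t,b$ from Section 4. Since $D_{\Omega,p}\le\rho$, it suffices to bound $E$ from below. Put
$$m=1+q/p',\qquad\gamma=m\sigma+1-N=(q\sigma-N)/p',\qquad h=\rho^\gamma u^{m-1}.$$
Since $p<q\le p^*$, we have $1-p<\gamma\le0$.

The function $\rho$ is positive and concave on $\Omega$. Along a chord that is not an entire line, each tangent line to $\rho$ is therefore nonnegative at the nearer end. This says that $\partial d\,\partial\rho\le\rho/d$ almost everywhere. With (7), we get
$$-\partial(\rho^\gamma\theta)=\rho^\gamma\Big(\frac{(p-1)\lambda}d+|\gamma|(1-\lambda)\frac{\partial d\,\partial\rho}\rho\Big)\le\frac{(p-1)\rho^\gamma}d .$$
As in (8), it follows that $\int hb\le\frac pm\int ht$. This is also true on entire lines, where $b=t=0$. So (B) holds with $\delta=1-p/m$, and (A) is unchanged.

We have $\int s\,de=\kappa_1|\nabla u|$, and (9) gives $\int t\,de\ge\kappa_1u/(p'\rho)$. The lemma therefore yields (6) with $\rho$ in place of $r$, where now $w=\rho^\sigma u$ and $d\mu=\rho^{-N}dx$. Step 2 of Section 3 uses only that $r$ is $1$-Lipschitz and positive on $\operatorname{supp}u$. It applies to $\rho$ and finishes the proof. $\square$
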